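# Subcritical higher-order Dirichlet problems with general principal part

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reichel and Weth proved that a superlinear, subcritical, nonvariational Dirichlet problem of order $2m$ has a nontrivial solution, provided its principal part is the $m$-th power of a second-order operator. We remove this structural assumption completely in dimensions $N\le\max\{6,m+3\}$, keeping the whole subcritical range. In every dimension we obtain the whole range for products of simultaneously diagonalizable second-order operators, which include all fourth-order products. The proofs rest on new Liouville theorems in the whole space and in a half-space. For $m\ge2$ we also show that the subcritical whole-space Liouville theorem holds for all elliptic symbols if and only if $N\le 2m+2$.

## 1. Introduction

Let $N\ge2$, $m\ge1$, and let $\Omega\subset\mathbb R^N$ be a bounded $C^{2m}$ domain. Consider
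$$L=(-1)^m\sum_{|\kappa|=2m}a_\kappa(x)\partial^\kappa+\sum_{|\kappa|<2m}b_\kappa(x)\partial^\kappa$$
with real coefficients $a_\kappa\in C(\overline\Omega)$ and $b_\kappa\in L^\infty(\Omega)$. We assume that $P_x(\xi)=\sum a_\kappa(x)\xi^\kappa>0$ for $x\in\overline\Omega$ and $\xi\ne0$. For $q>1$ put
$$\alpha=\frac{2m}{q-1},\qquad \beta=q\alpha=\alpha+2m,\qquad \gamma=(q+1)\alpha,\qquad p=1+\frac1q .$$
We call $q$ *subcritical* if $(N-2m)q<N+2m$, or equivalently $\gamma>N$.

Fix $r\in(N,\infty)$. We study
$$Lu=F(x,u,Du,\dots,D^{2m-1}u)+\lambda,\qquad u\in W^{2m,r}(\Omega)\cap W_0^{m,r}(\Omega),\tag{1}$$
where $F$ is continuous, under the following hypotheses.

* **(A1)** $q$ is subcritical, and there are positive $h,k\in C(\overline\Omega)$ such that for every $\varepsilon>0$
$$|F(x,U)-h(x)(U_0)_+^q-k(x)(U_0)_-^q|\le\varepsilon\sum_{j<2m}|U_j|^{\beta/(\alpha+j)}+C_\varepsilon .$$
* **(A2)** $F(x,U)=o(|U|)$ as $U\to0$, uniformly in $x$.
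* **(A3)** $L:W^{2m,r}\cap W_0^{m,r}\to L^r$ is bijective.

### Previous results

Reichel and Weth [RW1, RW2] proved a priori bounds for (1), and the existence of a nontrivial solution for $\lambda=0$, when $F=f(x,u)$ and
$$P_x(\xi)=\Big(\sum a_{ij}(x)\xi_i\xi_j\Big)^m .$$
Their hypotheses (H1)–(H3) imply (A1)–(A3), the last by the regularity theory of [ADN]. The form of $P_x$ is essential to their proof. It reduces the blow-up limits to $(-\Delta)^m$, for which one has the Liouville theorem of Wei and Xu [WX], a positive half-space Green function, and moving planes.

The recent proof of the Lane–Emden conjecture [O] and its extensions [MW, Le, HLZ] give many further Liouville theorems. These concern radial kernels or the Green kernel of $-\Delta+V$, and do not cover other principal parts of order $2m$.

For other principal parts, the best tool I know of is the test-function method [MP]. It gives $(N-2m)q\le N$ in $\mathbb R^N$ and, with the weight $x_1^m$, only $(N-m)q\le N+m$ in a half-space. For general symbols even the fundamental solution can change sign [GRS].

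### New results

A *symbol* is a real homogeneous polynomial of degree $2m$ that is positive off the origin. A symbol is a *product* if it is a product of $m$ positive definite quadratic forms. We call a symbol $P$ *admissible for $q$* if one of the following holds.

* **(a)** $P$ is a product whose factors are all diagonal in one basis, not necessarily orthogonal.
* **(b)** $P$ is a product and $\beta>N-1$, that is, $(N-2m-1)q<N-1$.
* **(c)** $P$ is arbitrary and $\beta>N+m-3$, that is, $(N-m-3)q<N+m-3$.

**Theorem 1.** *Assume (A1), and let $P_x$ be admissible for $q$ at each $x\in\overline\Omega$. Then all solutions of (1) with $\lambda\ge0$ satisfy $\|u\|_{C^{2m-1}(\overline\Omega)}+\lambda\le C$. If (A2) and (A3) also hold, then (1) with $\lambda=0$ has a nontrivial solution.*

Every subcritical $q$ has $\beta>\max\{2m,\,m+N/2\}$. Hence Theorem 1 covers the **whole subcritical range** in each of the following cases:

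1. every elliptic operator, if $N\le\max\{6,m+3\}$;
2. every product, if $N\le 2m+2$;
3. every symbol of type (a), in all dimensions.

Two positive definite forms can always be diagonalized simultaneously. So case 3 includes $P_1^jP_2^{m-j}$ for arbitrary positive definite forms $P_1,P_2$. The theorem of [RW2] is the case $P_1=P_2$, $F=f(x,u)$; under its Hölder hypotheses our solution is classical by Schauder theory.

Theorem 1 follows from two Liouville theorems. Fix a symbol $P$ and constants $h,k>0$. Write $P$ also for the operator $P(-i\nabla)$, and consider
$$Pu=g(u):=hu_+^q+ku_-^q .\tag{2}$$
Let $\mathbb H=\{(x_1,x'):x_1>0\}$. No sign condition is imposed on $u$.

**Theorem 2.** *Let $q$ be subcritical. If $P$ satisfies (a), or if $P$ is arbitrary and $\beta>N-1$, then every bounded solution of (2) in $\mathbb R^N$ is zero.*

**Theorem 3.** *Let $q$ be subcritical, and suppose that every bounded solution of (2) in $\mathbb R^N$ is zero. If $P$ is a product, or if $\beta>N+m-3$, then every bounded solution of (2) in $\mathbb H$ with $u=\partial_1u=\dots=\partial_1^{m-1}u=0$ on $\partial\mathbb H$ is zero.*

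For $N\le2m+2$, Theorem 2 applies to all symbols and all subcritical $q$. This restriction on the dimension is sharp.

**Theorem 4.** *Let $m\ge2$ and $N\ge2m+3$. There is a symbol $P$ such that, for every $q<\frac{N+2m}{N-2m}$ sufficiently close to $\frac{N+2m}{N-2m}$, equation (2) has a nonzero bounded solution in $\mathbb R^N$ for some $h,k>0$.*

For fourth-order operators, $N\le6$ is therefore exactly the range in which both Liouville theorems hold with no structural assumption. Theorem 4 does not disprove existence for (1) when the symbol is inadmissible. I leave that question open.

**Sources of ideas.** The blow-up and degree scheme is that of [GS, RW2]. Lemma 5 is a variant of the interval-pair inequality of [O]; see also [Le]. Section 2.3 adapts Souplet's argument on spheres [S] and uses Hedberg's pointwise interpolation [H]. We also use the doubling lemma of [PQS], and Section 5 uses a truncation in the spirit of [dPF].

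### Notation

Equation (2) is invariant under translations and under $u\mapsto u_R=R^\alpha u(R\,\cdot)$. By [ADN], its bounded solutions in $\mathbb R^N$, or in $\mathbb H$ with Dirichlet conditions, have bounded continuous derivatives up to order $2m$.

Write $P(\xi)=\sum_{|\kappa|=|\kappa'|=m}a_{\kappa\kappa'}\xi^{\kappa+\kappa'}$ with $a$ symmetric. Put
$$Q(v,w)=\sum a_{\kappa\kappa'}\partial^\kappa v\,\partial^{\kappa'}w,\qquad Q(v)=Q(v,v).$$
By Plancherel's theorem,
$$\int Q(v)\ge c\int|D^mv|^2\qquad(v\in H^m(\mathbb R^N)).\tag{3}$$
For $N>2m$, let $G$ be the fundamental solution of $P$ that is homogeneous of degree $2m-N$. It is even and smooth off $0$. Constants $c,C$ are positive and independent of the solution.

## 2. Proof of Theorem 2

### 2.1. Preliminary bounds

Let $u$ be a bounded entire solution. Test (2) with $\eta^l$, where $\eta$ is a cutoff and $l\ge\beta$ is an integer. This gives
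$$\int\eta^l|u|^q\le C\int|u|\eta^{l-2m}\le C\Big(\int\eta^l|u|^q\Big)^{1/q}.$$
By translation and scaling,
$$\int_{B_R(z)}|u|^q\le CR^{N-\beta}\qquad(z\in\mathbb R^N,\ R>0).\tag{4}$$
This proves the theorem if $N\le2m$, so assume $N>2m$.

By (4) and the boundedness of $u$, the function $G*g(u)$ is well defined and bounded. The difference $u-G*g(u)$ is a bounded solution of $Pv=0$, hence a constant. By (4), both terms have mean $O(R^{-\alpha})$ over $B_R$. Therefore
$$u=G*g(u).$$

Put $A=1+\sup_z\int_{B_1(z)}|u|^{q+1}<\infty$. It suffices to prove $A\le C$. Indeed, applying that bound to $u_R$ gives $\int_{B_R}|u|^{q+1}\le CR^{N-\gamma}\to0$.

### 2.2. Symbols of type (a)

**Lemma 5.** *Let $\Gamma\ge0$ be compactly supported, smooth off $0$, even in each $z_i$ and nonincreasing in each $|z_i|$, with $\Gamma,\ |z||\nabla\Gamma|\in L^1$. Let $w\ge0$ be continuous and integrable, with $w\to0$ at infinity and $\Gamma*w\le\Lambda w^{1/q}$. Then*
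$$\iint(2N\Gamma+z\cdot\nabla\Gamma)(x-y)\,w(x)w(y)\,dx\,dy\le\frac{2N\Lambda}{p}\int w^p .$$

*Proof.* Let $\varphi\in C_c^1(\mathbb R)$ be even and nonincreasing on $[0,\infty)$. Let $I,J$ be bounded intervals with half-lengths $a,b$, and let $c$ be the difference of their centres. Set
$$E(t,c)=\int_{-ta}^{ta}\int_{-tb}^{tb}\varphi(c+s-s')\,ds'\,ds .$$
The function $E(1,\cdot)$ is a convolution of symmetric decreasing functions, so $c\,\partial_cE(1,c)\le0$. Differentiating the identity $E(t,tc)=t^2\int_I\int_J\varphi(t(s-s'))$ at $t=1$ therefore gives
$$\int_I\int_J\big[2\varphi(s-s')+(s-s')\varphi'(s-s')\big]\le\frac{|I|}2\sum_{\partial I}\varphi*1_J+\frac{|J|}2\sum_{\partial J}\varphi*1_I .\tag{5}$$

Fix $i$ and write $x=(\bar x,s)$ with $s=x_i$. For $\bar x\neq\bar y$ and $t,t'>0$, apply (5) with $\varphi=\Gamma(\bar x-\bar y,\cdot)$. Take for $I$ a component of $\{w(\bar x,\cdot)>t\}$, and for $J$ a component of $\{w(\bar y,\cdot)>t'\}$. Sum over $I,J$ and integrate in $t,t',\bar x,\bar y$.

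The left side becomes the absolutely convergent integral $\iint(2\Gamma+z_i\partial_i\Gamma)(x-y)w(x)w(y)$. Since $w=t$ on $\partial I$, each of the two terms on the right becomes
$$\iint\sum_I\frac{|I|}2\sum_{\partial I}\Gamma*w\;d\bar x\,dt\le\Lambda\int_0^\infty t^{1/q}|\{w>t\}|\,dt=\frac\Lambda p\int w^p .$$
Sum over $i$. ∎

Now let $P$ satisfy (a). After a linear change of variables, $P=\prod_j\sum_ic_{ji}\xi_i^2$ with all $c_{ji}>0$. With $\sigma_i=\sum_jt_jc_{ji}$ we have
$$G(x)=\int_{(0,\infty)^m}\prod_i(4\pi\sigma_i)^{-1/2}e^{-x_i^2/(4\sigma_i)}\,dt .$$
So $G$ is positive, even in each $x_i$ and nonincreasing in each $|x_i|$. In particular $u\ge0$. Multiplying $u$ by a constant, we may take $h=1$.

Let $\chi$ be a smooth nonincreasing function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $\ell\ge1$ and $1<\rho<2$ put
$$\Gamma(z)=G(z)\chi(\ell^2|z|),\qquad \zeta(x)=e^{-\ell(|x|-\rho)_+},\qquad w=\zeta u^q .$$
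By (4), $u-C_\ell\le\Gamma*u^q\le u$. Also $\zeta(y)/\zeta(x)\in[e^{-1/\ell},e^{1/\ell}]$ when $|x-y|\le\ell^{-2}$. Hence
$$e^{-1/\ell}\zeta\,(u-C_\ell)\le\Gamma*w\le e^{1/\ell}\zeta u\le e^{1/\ell}w^{1/q}.$$
By homogeneity of $G$, we have $2N\Gamma+z\cdot\nabla\Gamma\ge(N+2m)\Gamma-C_\ell1_{B_1}$. Lemma 5 and (4) now give
$$(N+2m)e^{-1/\ell}\int\zeta^2u^{q+1}\le\frac{2N}pe^{1/\ell}\int\zeta^pu^{q+1}+C_\ell .$$
Subcriticality says exactly that $N+2m>2N/p$. So for large $\ell$,
$$\int_{B_1}u^{q+1}\le C\int_{|x|>\rho}\zeta u^{q+1}+C_\ell ,$$
with $C$ independent of $\ell$.

Average over $\rho$, using $\int_1^2\zeta1_{|x|>\rho}\,d\rho\le\ell^{-1}e^{-(|x|-2)_+}$. We get $\int_{B_1}u^{q+1}\le CA/\ell+C_\ell$. The same holds for all translates of $u$. Fixing $\ell$ large gives $A\le C$.

### 2.3. Arbitrary symbols with $\beta>N-1$

By (4) and Hölder's inequality, $\|g(u)\|_{L^t(B_3)}\le CA^{q(1-1/t)}$ for $1<t\le p$. Interior estimates give
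$$\|u\|_{W^{2m,t}(B_2)}\le CA^{q(1-1/t)}\qquad(1<t\le p).\tag{6}$$

For $1<\rho<2$ let $\Phi(\rho)=\int_{B_\rho}ug(u)$. Multiply (2) by $u$ and by $x\cdot\nabla u$, and integrate by parts in $B_\rho$. This yields the Pohozaev estimate
$$\Big(\frac N{q+1}-\frac{N-2m}2\Big)|\Phi(\rho)|\le C\int_{\partial B_\rho}\Big(|u|^{q+1}+\sum_{i+j\le2m}|D^iu||D^ju|\Big).$$
The coefficient on the left is positive.

The hypothesis $\beta>N-1$ reads $\frac{2m}{N-1}>1-\frac1q$. For $\theta\in(0,1)$ define $t_1,t_2\in(1,p)$ by
$$1-\frac1{t_1}=\frac\theta{2q},\qquad 1-\frac1{t_2}=\frac\theta{q(q+1)} .$$
If $\theta$ is close enough to $1$, then
$$\frac2{t_1}-\frac{2m}{N-1}<1,\qquad\frac1{t_2}-\frac{2m}{N-1}<\frac1{q+1}.$$
Put $Z_t(\rho)=\sum_{j\le2m}\|D^ju\|_{L^t(\partial B_\rho)}$. The Sobolev and Hölder inequalities on the sphere give
$$|\Phi|\le C\big(Z_{t_1}^2+Z_{t_2}^{q+1}\big).$$
By (6), $\int_1^2|\Phi|^{1/(q+1)}\,d\rho\le CA^{\theta/(q+1)}$. Since also $|\Phi|\le CA$, we obtain
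$$\int_1^2|\Phi|\,d\rho\le CA^{(q+\theta)/(q+1)} .$$

Let $\eta\in C_c^\infty(B_2)$ be radial, with $0\le\eta\le1$ and $\eta=1$ on $B_1$. Put $v=\eta u$. By (3),
$$c\int|D^mv|^2\le\int\eta^2ug(u)+\int v\,[P,\eta]u\le C\int_1^2|\Phi|+C\|u\|_{L^{q+1}(B_2)}\|u\|_{W^{2m-1,p}(B_2)} .$$
We have $W^{2m,t}(B_2)\subset W^{2m-1,p}(B_2)$ for some $t\in(1,p)$. So by (6) the right side is at most $CA^{\theta'}$ with $\theta'<1$.

Finally, convolve $v$ at scale $s$ with a test function of integral one whose moments of orders $1,\dots,m-1$ vanish. Taylor's formula and (4) give
$$|v|\le Cs^m\mathcal M(D^mv)+Cs^{-\alpha}\qquad(s>0),$$
where $\mathcal M$ is the Hardy–Littlewood maximal function. Optimizing in $s$ gives $|v|^{q+1}\le C\mathcal M(D^mv)^2$. Hence $\int_{B_1}|u|^{q+1}\le CA^{\theta'}$. By translation, $A\le CA^{\theta'}$, so $A\le C$. This proves Theorem 2. ∎

## 3. Proof of Theorem 3

Let $\mathcal S$ be the set of bounded Dirichlet solutions in $\mathbb H$, and let
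$$\mathcal S_0=\{u\in\mathcal S:\partial_1^mu=0\text{ on }\partial\mathbb H\}.$$
Both sets are invariant under scaling and tangential translation. We first show that $\mathcal S_0=\{0\}$ implies $\mathcal S=\{0\}$, and then that $\mathcal S_0=\{0\}$. We write $B_R^+(z)=B_R(z)\cap\mathbb H$.

### 3.1. A universal bound

Let $u\in\mathcal S$, $M=|u|^{1/\alpha}$, $M(x)>0$ and $\Lambda>0$. There is a point $y$ with
$$M(y)\ge M(x),\qquad|y-x|\le\frac{2\Lambda}{M(x)},\qquad M\le2M(y)\ \text{ on }B^+_{\Lambda/M(y)}(y).\tag{7}$$
To find it, start at $x$. As long as the last property fails, move to a point of the ball where $M$ more than doubles. This process stops because $M$ is bounded.

If $x_1M(x)\ge3\Lambda$, then $B_{\Lambda/M(y)}(y)\subset\mathbb H$. If this happened for a sequence of solutions and points with $\Lambda\to\infty$, rescaling around $y$ would produce a nonzero bounded entire solution. That is excluded by hypothesis. Together with interior estimates, this proves
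$$|D^ju(x)|\le Cx_1^{-\alpha-j}\qquad(u\in\mathcal S,\ 0\le j\le2m).\tag{8}$$

### 3.2. Blowing down the energy

Let $0\ne u\in\mathcal S$ and put
$$A_n=\sup_{z\in\partial\mathbb H}n^{\gamma-N}\int_{B_n^+(z)}|D^mu|^2 .$$
Each $A_n$ is finite, and $A_n\to\infty$ because $\gamma>N$. Choose tangential translates $U_n$ of $n^\alpha u(n\,\cdot)$ with $\int_{B_1^+}|D^mU_n|^2\ge A_n/2$. Put $v_n=A_n^{-1/2}U_n$, extended by zero.

The sequence $v_n$ is bounded in $H^m_{\rm loc}(\mathbb R^N)$. By (8) it tends to $0$ in $C^{2m}_{\rm loc}(\mathbb H)$. By Rellich's theorem it tends to $0$ in $H^{m-1}_{\rm loc}(\mathbb R^N)$.

Pass to a subsequence along which $Q(v_n)\,dx\rightharpoonup\mu$. By (3), for $\eta\in C_c^\infty(\mathbb R^N)$,
$$c\limsup_n\int|D^m(\eta v_n)|^2\le\int\eta^2d\mu .\tag{9}$$
So $\mu$ is a nonzero positive Radon measure, supported in $\partial\mathbb H$. Testing the equation with $\varphi U_n$, for $\varphi\in C_c^\infty(\mathbb R^N)$, gives
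$$A_n^{-1}\int\varphi\,U_ng(U_n)\to\int\varphi\,d\mu .\tag{10}$$

For $U\in\mathcal S$ define
$$E(U)=\{x\in\mathbb H:|U(x)|\ge\varepsilon_0x_1^{-\alpha}\}.$$
Outside $E(U_n)$ we have $A_n^{-1}|U_ng(U_n)|\le C\varepsilon_0^{q-1}x_1^{-2m}v_n^2$. Take $\varphi=\eta^2$ in (10). By Hardy's inequality and (9), the contribution of the complement of $E(U_n)$ can be absorbed, once $\varepsilon_0>0$ is fixed small enough. Using (8) on $E(U_n)$, we get for every $\varepsilon>0$
$$\int\eta^2d\mu\le C\liminf_nA_n^{-1}\int_{E(U_n)\cap\{x_1<\varepsilon\}}\eta^2x_1^{-\gamma}dx ,\tag{11}$$
with $C$ independent of $\varepsilon$.

Next put
$$Q_{ij}(v)=\sum a_{\kappa\kappa'}\,\kappa_j\,\partial^{\kappa-e_j+e_i}v\,\partial^{\kappa'}v,$$
so that $\sum_iQ_{ii}=mQ$. Along a further subsequence,
$$\Big(Q_{ij}(v_n)-\frac m\gamma\delta_{ij}Q(v_n)\Big)dx\rightharpoonup T_{ij}.$$
By (9) and subcriticality,
$$|T_{ij}|\le C\mu,\qquad\operatorname{tr}T=m(1-N/\gamma)\,\mu\ne0 .\tag{12}$$

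Let $X\in C_c^\infty(\mathbb R^N;\mathbb R^N)$ and $U\in\mathcal S$. Integration by parts gives
$$-\frac1{q+1}\int_{\mathbb H} Ug(U)\operatorname{div}X=\int_{\mathbb H}(X\cdot\nabla U)PU=\int_{\mathbb H} Q(U,X\cdot\nabla U)+P(e_1)\int_{\partial\mathbb H}X_1(\partial_1^mU)^2 .$$
Moreover,
$$Q(U,X\cdot\nabla U)=\tfrac12X\cdot\nabla Q(U)+\sum\partial_jX_i\,Q_{ij}(U)+O\Big(|D^mU|\sum_{l<m}|D^lU|\Big),$$
and $Q(U)=P(e_1)(\partial_1^mU)^2$ on $\partial\mathbb H$. Take $U=U_n$ and divide by $A_n$. Using (10) and $\frac12-\frac1{q+1}=\frac m\gamma$, we find
$$\frac{P(e_1)}2\int_{\partial\mathbb H}X_1(\partial_1^mv_n)^2\longrightarrow-\sum_{i,j}\int\partial_jX_i\,dT_{ij}.\tag{13}$$
In particular, the traces $\partial_1^mv_n$, taken from $\mathbb H$, are bounded in $L^2_{\rm loc}(\partial\mathbb H)$.

### 3.3. Gaining a boundary condition

**Lemma 6.** *If $\mathcal S_0=\{0\}$, then $\mathcal S=\{0\}$.*

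*Proof.* There is $\Lambda$ with the following property: if $U\in\mathcal S$, $|U(y)|=1$ and $|U|\le2^\alpha$ on $B_\Lambda^+(y)$, then
$$\int_{B_\Lambda(y)\cap\partial\mathbb H}(\partial_1^mU)^2\ge1/\Lambda .$$
Otherwise, take counterexamples with $\Lambda\to\infty$. By (8), $y_1$ stays bounded. After tangential translations, a subsequence converges in $C^{2m}_{\rm loc}(\overline{\mathbb H})$ to a nonzero element of $\mathcal S_0$, which is impossible.

Now let $U\in\mathcal S$ and $x\in E(U)$, so that $M(x)\ge c/x_1$. Rescale around the point $y$ given by (7) and apply this property. We get
$$\int_{\partial\mathbb H\cap B_{Cx_1}(x)}(\partial_1^mU)^2\ge cM(y)^{\gamma-N+1}\ge c\,x_1^{N-1-\gamma}.$$
Suppose $\mathcal S\ne\{0\}$, and insert this bound for $x_1^{-\gamma}$ into (11). Fubini's theorem and the local $L^2$ bound on $\partial_1^mv_n$ give $\int\eta^2d\mu\le C_\eta\varepsilon$ for every $\varepsilon\in(0,1)$. So $\mu=0$, a contradiction. ∎

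### 3.4. A linear identity, and the case of products

For $\xi'\ne0$ let $\tau_1(\xi'),\dots,\tau_m(\xi')$ be the roots of $P(\cdot,\xi')$ in the upper half-plane. Define $K$ on $\mathbb R^{N-1}$ by
$$\widehat K(\xi')=\int_\Sigma\exp\Big(i\sum_jt_j\tau_j(\xi')\Big)dt ,$$
where $dt$ is the uniform probability measure on $\Sigma=\{t_j\ge0,\ \sum t_j=1\}$. The Hermite–Genocchi formula for divided differences gives
$$\frac{(ix_1)^{m-1}}{(m-1)!}\widehat K(x_1\xi')=\frac1{2\pi i}\oint\frac{e^{i\tau x_1}}{\prod_j(\tau-\tau_j(\xi'))}\,d\tau .\tag{14}$$
The right side is annihilated by $P(-i\partial_1,\xi')$.

By (14), $\widehat K(\rho\omega)$ is smooth in $(\rho,\omega)\in[0,\infty)\times S^{N-2}$. It equals $1$ at $\rho=0$ and decays exponentially with all its derivatives. In particular $|\partial^\kappa(\widehat K-1)|\le C_\kappa|\xi'|^{1-|\kappa|}$ near $0$. Also $\widehat K(-\xi')=\overline{\widehat K(\xi')}$, so $K$ is real. A dyadic decomposition in $\xi'$ shows that $K_t=t^{1-N}K(\cdot/t)$ satisfies
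$$\int K_t=1,\qquad|K_t(x')|\le\frac{Ct}{(t+|x'|)^N}.\tag{15}$$

For $u\in\mathcal S_0$ define the positive measure $d\nu_u=x_1^{m-1}g(u)\,dx$ on $\mathbb H$.

**Lemma 7.** *For $u\in\mathcal S_0$ and $\phi\in L^1(\mathbb R^{N-1})$,*
$$\int(K_{x_1}*\phi)(x')\,d\nu_u(x)=0 .$$

*Proof.* Since $u$ is bounded and $\beta>m$, (8) gives $\int_0^\infty x_1^{m-1}\sup_{x'}g(u)\,dx_1<\infty$. So the integral converges absolutely. It equals $\int\phi B$, where $B(y')=\int K_{x_1}(x'-y')\,d\nu_u(x)$ is a bounded function.

Since $u$ satisfies $m+1$ boundary conditions,
$$\int_{\mathbb H}\psi\,Pu=\int_{\mathbb H}u\,P\psi\tag{16}$$
for every Schwartz function $\psi$ on $\overline{\mathbb H}$ with $\partial_1^j\psi=0$ on $\partial\mathbb H$ for $j\le m-2$. If $\widehat\phi\in C_c^\infty(\mathbb R^{N-1}\setminus\{0\})$, then $\psi=x_1^{m-1}K_{x_1}*\phi$ is such a function, and $P\psi=0$. Hence $\widehat B$ is supported at $0$, and $B$ is constant.

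To find the constant, take $\phi\in C_c^\infty$ with integral one and put $\phi_R=R^{1-N}\phi(\cdot/R)$. Let $\chi$ be as in Section 2.2. For each $x_1$, the norm $\|K_{x_1}*\phi_R-\chi(x_1/R)\phi_R\|_{L^1}$ tends to $0$ as $R\to\infty$, and these norms are uniformly bounded. By dominated convergence and (16),
$$B=\lim_{R\to\infty}\int_{\mathbb H} u\,P\big(x_1^{m-1}\chi(x_1/R)\phi_R\big).$$
The last integral is $O(\|u\|_\infty R^{-m})$, so $B=0$. ∎

Suppose $P$ is a product. Then $\tau_j(\xi')=b_j\cdot\xi'+i|B_j\xi'|$, with real vectors $b_j$ and invertible real matrices $B_j$. Each $e^{it_j\tau_j}$ is the Fourier transform of an affine image of the Poisson kernel. Hence $K\ge0$. Lemma 7 with $\phi>0$ gives $\nu_u=0$, so $\mathcal S_0=\{0\}$. By Lemma 6, Theorem 3 holds for products.

### 3.5. Arbitrary symbols: three estimates on $\mathcal S_0$

Every symbol in two variables is a product, so we may assume $N\ge3$. Put
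$$d=N+m-1-\beta<N-1 .$$
Then $\nu_{u_R}(Y)=R^{-d}\nu_u(RY)$ for every Borel set $Y$.

Take $\phi=(1+|x'|)^{-N}$. Splitting the convolution at $|y'|=(1+|x'|)/2$ and using (15) gives $|K_t*\phi-\phi|\le Ct\log(1/t)\,\phi$ for small $t$. So there is $t_0>0$ such that $K_t*\phi\ge\phi/2$ for $t\le t_0$. By (15) and the semigroup property of the Poisson kernel, $|K_t*\phi|\le C(1+t)(1+t+|x'|)^{-N}$ for all $t$. Lemma 7 therefore yields
$$\nu_u(B_1^+)\le C\int_{\{x_1>t_0\}}\frac{1+x_1}{(1+|x|)^N}\,d\nu_u\qquad(u\in\mathcal S_0).\tag{17}$$
By (8), the right side is at most $C$. Scaling gives our first estimate:
$$\nu_u(B_R^+(z))\le CR^d\qquad(u\in\mathcal S_0,\ z\in\partial\mathbb H,\ R>0).\tag{18}$$

The second estimate holds because the one-dimensional marginals of $K$ are nonnegative, whatever the sign of $K$.

**Lemma 8.** *Let $0<s<1$ and $\omega\in S^{N-2}$. For $u\in\mathcal S_0$ and $\delta>0$,*
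$$\nu_u\big(B_1^+\cap\{x_1+|x'\cdot\omega|\le\delta\}\big)\le C_s\delta^s .$$

*Proof.* The marginal of $K$ in direction $\omega$ has Fourier transform $\rho\mapsto\widehat K(\rho\omega)$. So it is the kernel attached to the two-variable symbol $P(\xi_1,\rho\omega)$. That symbol is a product, so the marginal is a probability density. For $\phi_0=|x'\cdot\omega|^{-s}$ it follows that
$$K_t*\phi_0\ge c\,(t+|x'\cdot\omega|)^{-s}.$$

Let $\phi=\eta\phi_0$, where $0\le\eta\in C_c^\infty(\{|x'|<2\})$ equals $1$ for $|x'|\le1$. By (15) and scaling,
$$|K_t*\phi-\eta\,K_t*\phi_0|\le C\int|K_t(y')||y'|^s\phi_0(x'-y')\,dy'\le C\sup_{b\in\mathbb R}\int_{\mathbb R}\frac{(1+|\sigma|)^{s-2}}{|b-\sigma|^s}\,d\sigma\le C .$$
Also $|K_{x_1}*\phi(x')|\le C|x|^{1-N}$ for $|x|\ge4$. Lemma 7 and (18) now give
$$\int_{B_1^+}(x_1+|x'\cdot\omega|)^{-s}d\nu_u\le C\int(1+|x|)^{1-N}d\nu_u\le C .\qquad∎$$

The third estimate is a converse to (18) above points of $E(u)$.

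**Lemma 9.** *There are $c,\Lambda>0$ such that, if $u\in\mathcal S_0$ and $x\in E(u)$, then*
$$\nu_u\big(B_R^+((0,x'))\big)\ge cR^d\qquad\text{for all }R\ge\Lambda x_1 .$$

*Proof.* Fix $a$ with $\max\{d,0\}<a<N-1$, and put $W(u)=\int(1+|x|)^{-a}d\nu_u$. This is finite by (18).

*Step 1. If $w_n\in\mathcal S_0$ and $0<W_n:=W(w_n)\to0$, then $\nu_{w_n}(B_1^+)=o(W_n)$.*

The functions $V_n=W_n^{-1/q}w_n$ satisfy
$$\int x_1^{m-1}(1+|x|)^{-a}|V_n|^q\,dx\le C ,\tag{19}$$
and $|PV_n|\le Cx_1^{-2m}|V_n|$ by (8). By interior estimates, every subsequence has a further subsequence converging locally uniformly in $\mathbb H$. Its limit $V$ also satisfies (19). We show that $V=0$.

Let $\vartheta\in C_c^\infty(0,\infty)$ and $\widehat\phi\in C_c^\infty(\mathbb R^{N-1}\setminus\{0\})$. For $\xi'\neq0$, the ODE $P(-i\partial_1,\xi')y=\vartheta$ has a unique exponentially decaying solution with $y(0)=\dots=y^{(m-1)}(0)=0$. This solution depends smoothly on $\xi'$. Fourier inversion of $y\widehat\phi$ gives a Schwartz function $\psi$ on $\overline{\mathbb H}$ that satisfies the Dirichlet conditions and $P\psi=\vartheta(x_1)\phi(x')$. In particular $|\psi|\le Cx_1^{m-1}(1+|x|)^{-a}$. By (16),
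$$\Big|\int V_n\vartheta\phi\Big|=W_n^{-1/q}\Big|\int\psi\,g(w_n)\Big|\le CW_n^{1-1/q}\to0 .$$
The bound (19) controls the tails, so $\int V\vartheta\phi=0$.

Thus the Fourier transform of $x'\mapsto\int V\vartheta\,dx_1$ is supported at $0$, and this function is a polynomial. By (19) and $a<N-1$, the polynomial is zero. Since $\vartheta$ is arbitrary, $V=0$. Finally, (17), (19) and $a<N-1$ give
$$\frac{\nu_{w_n}(B_1^+)}{W_n}\le C\int_{\{x_1>t_0\}}x_1^{m-1}(1+|x|)^{1-N}|V_n|^q\,dx\to0 .$$

*Step 2. Iteration.* For $0<\theta<1$,
$$W(u_\theta)=\theta^{-d}\int(1+|x|/\theta)^{-a}d\nu_u\le\theta^{-d}\nu_u(B_1^+)+2^a\theta^{a-d}W(u).$$
Fix $\theta$ with $2^a\theta^{a-d}\le\frac12$. By Step 1, there is $\varepsilon_1>0$ such that, for $u\in\mathcal S_0$, $W(u)\le\varepsilon_1$ implies $W(u_\theta)\le W(u)$. Iterating, and comparing neighbouring scales, we obtain
$$W(u_R)\le\varepsilon_1\ \Longrightarrow\ W(u_\rho)\le CW(u_R)\quad\text{for all }\rho\le R .$$

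Now let $x=(\rho,0)\in E(u)$. Then $|u_\rho(e_1)|\ge\varepsilon_0$, so $W(u_\rho)\ge c$ by the gradient bound in (8). Hence $W(u_R)\ge c_1>0$ for all $R\ge\rho$. By (18), the region $|x|\ge\Lambda$ contributes at most $C\Lambda^{d-a}$ to $W(u_R)$. This is at most $c_1/2$ if $\Lambda$ is large. So $\nu_u(B^+_{\Lambda R})\ge c_1R^d/2$ for all $R\ge\rho$. ∎

### 3.6. Conclusion

Assume $\beta>N+m-3$, that is, $d<2$. Suppose $0\ne u\in\mathcal S_0$, and construct $U_n,\mu,T$ as in Section 3.2. Since $U_n\in\mathcal S_0$, the left side of (13) vanishes. So each row of $T$ is a divergence-free vector measure on $\mathbb R^N$. By (12), some row $\sigma$ is nonzero, and $\operatorname{supp}\sigma\subset\operatorname{supp}\mu\subset\partial\mathbb H$.

Every Radon measure has a nonzero tangent measure at almost every point [Pr, Theorem 2.5]. Choose such a point $z_0$ for $|\sigma|$ that is also a Lebesgue point of $d\sigma/d|\sigma|$, with value the unit vector $e$. Then there are $\rho_j\to0$, $c_j>0$ and a nonzero positive Radon measure $\sigma_0$ with
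$$c_j|\sigma|(z_0+\rho_j\,\cdot)\rightharpoonup\sigma_0,\qquad c_j\sigma(z_0+\rho_j\,\cdot)\rightharpoonup e\,\sigma_0 .$$
The limit $e\sigma_0$ is divergence-free, so $\sigma_0$ is invariant under translation along $e$. Its support therefore contains a line $z_1+\mathbb Re\subset\partial\mathbb H$. Choose a tangential unit vector $\omega\perp e$.

Let $J$ be a large integer and $\delta=1/J$. Put $y^i=(i\delta-\frac12)e$ for $1\le i\le J$. Fix $j$ so large that each point $z_1+y^i$ is within $\delta/8$ of $(\operatorname{supp}\mu-z_0)/\rho_j$.

By (11), any neighbourhood of a point of $\operatorname{supp}\mu$ meets $E(U_n)$ for all large $n$. So, for $n$ large, the solution
$$w(x)=\rho_j^\alpha\,U_n\big(z_0+\rho_j(z_1+x)\big)\in\mathcal S_0$$
has points $x^i\in E(w)$ with $|x^i-y^i|<\delta/4$ and $\Lambda x_1^i\le\delta/4$.

The half-balls of radius $\delta/4$ centred at the boundary projections of the $x^i$ are disjoint. They lie in $B_1^+\cap\{x_1+|x'\cdot\omega|\le\delta\}$. Lemmas 9 and 8 give
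$$c\,\delta^{-1}\delta^d\le C_s\delta^s .$$
Since $d<2$, we can choose $s\in(0,1)$ with $s>d-1$. The inequality then fails for small $\delta$. Hence $\mathcal S_0=\{0\}$, and Lemma 6 completes the proof of Theorem 3. ∎

## 4. Proof of Theorem 1

If $m=1$, every symbol satisfies (a). If $m\ge2$, condition (c) implies $\beta>N-1$. So Theorems 2 and 3 apply to every admissible symbol. Admissibility is invariant under rotations, so Theorem 3 applies in every half-space.

**The a priori bound.** Suppose there are solutions $(u_n,\lambda_n)$ with $\lambda_n\geq0$ and
$$M_n=\max_{\overline\Omega}\sum_{j<2m}|D^ju_n|^{1/(\alpha+j)}+\lambda_n^{1/\beta}\to\infty .$$
Let the maximum be attained at $x_n$. We may assume that $x_n\to x_0$ and $M_n^{-\beta}\lambda_n\to\lambda_*\ge0$.

The functions $v_n(y)=M_n^{-\alpha}u_n(x_n+y/M_n)$ satisfy $|D^jv_n|\le1$ for $j<2m$. By (A1), they solve
$$L_nv_n=g(v_n)+\lambda_*+o(1)$$
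locally uniformly, where $g$ has coefficients $h(x_0),k(x_0)$. The leading coefficients of $L_n$ converge locally uniformly to those of $P_{x_0}$, and the others tend to zero.

Along a subsequence, the rescaled domains converge in $C^{2m}_{\rm loc}$ to $\mathbb R^N$ or to a half-space. Apply the local $W^{2m,r}$ estimates of [ADN], after flattening the boundary in the second case. A subsequence converges locally in $C^{2m-1}$, up to the boundary. The limit $v$ is bounded, satisfies the Dirichlet conditions if there is a boundary, and obeys
$$P_{x_0}v=g(v)+\lambda_*,\qquad\sum_{j<2m}|D^jv(0)|^{1/(\alpha+j)}+\lambda_*^{1/\beta}=1 .$$
Testing with a cutoff supported in an interior ball of radius $R$ gives $\lambda_*R^N\le CR^{N-2m}$ for all $R$. So $\lambda_*=0$ and $v\ne0$. This contradicts Theorem 2 or Theorem 3.

**Existence.** By (A3), the map $\mathcal K_\lambda u=L^{-1}(F(x,u,\dots,D^{2m-1}u)+\lambda)$ is compact on $C^{2m-1}(\overline\Omega)$. By the a priori bound, for large $R$ it has no fixed point of norm $R$ for any $\lambda\ge0$, and no fixed point at all for large $\lambda$. Hence $\deg(I-\mathcal K_0,B_R,0)=0$.

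By (A2), $\|\mathcal K_0u\|=o(\|u\|)$ as $u\to0$. So $\deg(I-\mathcal K_0,B_\varepsilon,0)=1$ for small $\varepsilon$. By additivity of the degree, $\mathcal K_0$ has a nonzero fixed point. ∎

## 5. Proof of Theorem 4

For $m\ge2$ and $N\ge2m+2$ there is a symbol whose homogeneous fundamental solution changes sign [GRS, Corollary 1.6]. Take such a symbol and rotate it so that $G(e_N)<0$. We construct a solution that is periodic in $x_N$.

**Setting.** Put $n=N-1$, $q_0=\frac{N+2m}{N-2m}$ and $p_0=1+1/q_0$. The condition $N\ge2m+3$ gives $q_0>\frac n{n-2m}$. Fix $t$ strictly between these two numbers, and consider $q\in(t,q_0)$.

Work on $\mathcal C=\mathbb R^n\times(\mathbb R/\mathbb Z)$, where $|x|$ denotes the distance to $0$. Put
$$\mathcal G(x)=\sum_{j\in\mathbb Z}G(x+je_N),\qquad\omega(x)=(1+|x|)^{2m-n}.$$
Away from $0$ we have $|\mathcal G|\le C\omega$. Since $t(n-2m)>n$, we also have $\omega^t\in L^1$ and $|\mathcal G|*\omega^t\le C\omega$.

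The function $\mathcal G-G$ is continuous near $0$, where its value is $G(e_N)\sum_{j\ne0}|j|^{2m-N}<0$. Fix $\rho<1/20$ such that
$$\mathcal G-G\le-c_0<0\quad\text{on }B_{2\rho}.$$

Let $\mathcal H$ be the completion of $C_c^\infty(\mathcal C)$ in the norm $\|u\|^2=\int Q(u)$. Hardy's inequality in $\mathbb R^n$ gives $\int|x|^{-2m}u^2\le C\|u\|^2$, so $\mathcal H\subset H^m_{\rm loc}$. Finally, let
$$S=\sup\Big\{\iint G(x-y)f(x)f(y)\,dx\,dy:\ f\ge0,\ \|f\|_{L^{p_0}(\mathbb R^N)}\le1\Big\}.$$
This is positive by Plancherel's theorem, and finite by the Hardy–Littlewood–Sobolev (HLS) inequality.

**A truncated problem.** For small $\varepsilon,k\in(0,1)$, maximize
$$\mathcal J(f,u)=\int fu-\frac12\|u\|^2-\int_{\mathcal C}\int_0^{u_-(x)}\min\{ks^q,\varepsilon\omega(x)^t\}\,ds\,dx$$
over $u\in\mathcal H$ and
$$f\in\mathcal F=\{f\ge0:\ \|f\|_p\le1,\ f\le\varepsilon\omega^t\text{ outside }B_\rho\}.$$
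Below, $C$ is independent of $\varepsilon,q,k$.

Write $f_1=f1_{B_\rho}$. By Hölder's inequality, $\|f_1\|_{p_0}\le1$. Since $|x|^m\omega^t\in L^2$, we have $\int f|u|\le C\|u\|$, with tails that are small uniformly on bounded sets of $\mathcal H$. The embedding $\mathcal H\subset L^{q+1}_{\rm loc}$ is compact. So a maximizer $(f,u)$ exists, and $\|u\|\le C$.

By density and critical scaling, there are $f_0,u_0\in C_c^\infty(B_\rho)$ with
$$f_0\ge0,\qquad\|f_0\|_{p_0}<1,\qquad\int f_0u_0-\tfrac12\|u_0\|^2>S/2-\varepsilon^2 .$$
Thus, given $\varepsilon$, for all $q$ close to $q_0$ and all small $k$ we have
$$\max\mathcal J\ge S/2-\varepsilon^2 .\tag{20}$$
For small $\varepsilon$ it follows that $\int_{B_\rho}fu\ge S/4$.

Every maximizer satisfies
$$Pu=f+\min\{ku_-^q,\varepsilon\omega^t\},\qquad f=\begin{cases}(u_+/\lambda)^q&\text{in }B_\rho,\\ \min\{(u_+/\lambda)^q,\varepsilon\omega^t\}&\text{outside }B_\rho,\end{cases}\tag{21}$$
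with some $\lambda\ge S/4$. The first equation is the Euler–Lagrange equation in $u$. For the second, choose $\lambda>0$ so that the displayed function has $L^p$ norm $1$. This function is the unique pointwise maximizer of $fu-\lambda f^p/p$ under the pointwise constraints. It is therefore the unique maximizer of $\int fu$ on $\mathcal F$. Moreover,
$$\lambda\ge\lambda\int_{B_\rho}f^p=\int_{B_\rho}fu\ge S/4 .$$

For the sources considered here, the solution in $\mathcal H$ of $Pv=f$ is $\mathcal G*f$. Indeed, the difference of the two is a tempered solution of $Pv=0$, hence a polynomial. It is square integrable at infinity with weight $|x|^{-2m}$, so it vanishes. Consequently
$$|u-\mathcal G*f_1|\le C\varepsilon\omega,\qquad|Pu|\le C|u|^q .\tag{22}$$
Subcritical bootstrapping gives $|u|\le C_q\omega$, with $C_q$ independent of $k$.

**Concentration.** Let $m_1=\int f_1$. By (20),
$$S-2\varepsilon^2\le\iint\mathcal G(x-y)f(x)f(y)\le\iint G(x-y)f_1(x)f_1(y)-c_0m_1^2+C\varepsilon m_1+C\varepsilon^2 .$$
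The last double integral is at most $S$. Hence
$$m_1\le C\varepsilon,\qquad\iint G(x-y)f_1(x)f_1(y)\ge S-C\varepsilon^2 .$$
This is the step that uses $G(e_N)<0$.

Take a randomly translated grid of cubes $Y$ of diameter $\rho/4$. Two points $x,y$ lie in different cubes with probability at most $C|x-y|$. For every $\delta>0$ we have $|z|^{1+2m-N}\le\delta|z|^{2m-N}+C_\delta$. By HLS and $m_1\le C\varepsilon$, the expected absolute contribution of such pairs to the double integral is $o(1)$ as $\varepsilon\to0$, uniformly in $q$ and $k$. So for some grid,
$$S-o(1)\le S\sum_Y\|f_1\|^2_{L^{p_0}(Y)}\le S\max_Y\|f_1\|_{L^{p_0}(Y)}^{2-p_0}.$$
Thus there is $z\in B_\rho$ with $\|f_1\|_{L^{p_0}(B_\rho\setminus B_{\rho/4}(z))}=o(1)$.

Let $O=B_{2\rho}\setminus\overline{B_{\rho/3}(z)}$. By (22) and HLS,
$$\|u\|_{L^{q_0+1}(O)}=o(1),\qquad\|u\|_{L^1(O)}\le C\varepsilon .$$
In the inequality $|Pu|\le C(1+|u|^{q_0-1})|u|$, the potential $|u|^{q_0-1}$ is therefore small in $L^{N/(2m)}(O)$.

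Fix a large $s>q_0N/(2m)$, and define $s'>1$ by $1/s'=1/s+2m/N$. The small potential can be absorbed in the interior $W^{2m,s'}$ estimate. This gives $\|u\|_{L^s}\le C\varepsilon$ on compact subsets of $O$. One more interior estimate, using $|Pu|\le C|u|^q$, gives $|u|\le C\varepsilon$ on $B_\rho\setminus B_{\rho/2}(z)$. So $f_1\le C\varepsilon$ on that set. Together with (22) and $m_1\le C\varepsilon$, this yields
$$|u|\le C\varepsilon\omega\qquad\text{outside }B_\rho(z).$$

**Removing the truncation.** Put $(\tilde f,\tilde u)=(f,u)(\cdot+z)$. Since $t>1$, we can fix $\varepsilon$ so small that
$$(4|\tilde u|/S)^q\le C\varepsilon^t\omega^t<\varepsilon\omega^t\qquad\text{outside }B_\rho .\tag{23}$$
Then fix any $q<q_0$ close enough to $q_0$. Finally take $k$ so small that (20) holds and that $k|u|^q$ and $k|\tilde u|^q$ are at most $\varepsilon\omega^t$ everywhere. This is possible because $|u|\le C_q\omega$.

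By (21) and (23), $\tilde f\in\mathcal F$. The truncation in $\mathcal J$ is inactive for both $u$ and $\tilde u$, so $\mathcal J(\tilde f,\tilde u)=\mathcal J(f,u)$. Hence $(\tilde f,\tilde u)$ is also a maximizer, and it satisfies (21) with some $\tilde\lambda\ge S/4$. By (23) and the choice of $k$, neither truncation in (21) is active. Therefore
$$P\tilde u=\tilde\lambda^{-q}\,\tilde u_+^q+k\,\tilde u_-^q .$$
The function $\tilde u$ is bounded, and it is nonzero by (20). Its periodic lift to $\mathbb R^N$ is the required solution. ∎
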